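\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Vext}{\mathcal V}
\newcommand{\Vsub}{\mathcal V_{\leq 1}}
\newcommand{\Vone}{\mathcal V_1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{Probabilistic Powerdomains Are FS-Domains\\
Exactly over Stochastically FS Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

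\begin{document}
\maketitle

\begin{abstract}
We determine the dcpos $D$ whose subprobability, probability or extended
valuation powerdomain is an FS-domain. The criterion is approximation by
finitely separated kernels or, equivalently, continuity of the function
space $[D\to\Vsub(D)]$; the probability case also requires a least element.
The resulting class lies strictly between the FS-domains and the coherent
domains, and contains every coherent domain of finite width.
\end{abstract}

\section{Introduction}

Jung and Tix \cite{JungTix} asked which classes of domains with good
function spaces are preserved by the probabilistic powerdomain.
For FS-domains, the sharp form of this question is to find all dcpos whose
valuation powerdomain is FS. We answer it with a necessary and sufficient
condition.

Jung and Tix treated finite trees and finite reversed trees. Chen, Kou and
Lyu \cite{ChenKouLyu} obtained FS powerdomains for all finite posets and
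for their finite-valuation approximable domains. Xi, Shen and Zhao
\cite[Theorem~1.1]{XiShenZhao} then obtained them for all pointed
FS-domains. These results do not say whether the base has to be FS, or
whether coherence of the base would be enough. We show that the answer to
both questions is no. For bounded completeness in place of the FS
property, the exact condition on the base was found by Chen
\cite[Theorem~4.3]{Chen}.

Let $\Vext(D)$ be the dcpo of all continuous valuations on a dcpo $D$,
with values in $[0,\infty]$. Those of mass at most one form $\Vsub(D)$,
and those of mass one form $\Vone(D)$. A \emph{kernel} on $D$ is a
Scott-continuous map $k:D\to\Vsub(D)$. It is \emph{finitely separated} if
there is a finite $M\subseteq D$ such that
\begin{equation}\label{eq:kernel}
 k(x)\neq0\quad\Longrightarrow\quad
 k(x)\leq\delta_m\ \text{ and }\ m\leq x\ \text{ for some }m\in M.
\end{equation}
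We call a domain \emph{stochastically FS} if, for every $s\in(0,1)$ and
every finite list $a_j\ll x_j$, some finitely separated kernel satisfies
$s\delta_{a_j}\leq k(x_j)$ for all $j$. The remaining terms are recalled
in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For a nonempty dcpo $D$, the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $D$ is a stochastically FS domain.
\item[\textup{(2)}] $\Vext(D)$ is an FS-domain.
\item[\textup{(3)}] $\Vsub(D)$ is an FS-domain.
\item[\textup{(4)}] The dcpo $[\Vsub(D)\to\Vsub(D)]$ is continuous.
\item[\textup{(5)}] The dcpo $[D\to\Vsub(D)]$ is continuous.
\end{enumerate}
These conditions imply that $D$ is coherent. Moreover, $\Vone(D)$ is an
FS-domain if and only if they hold and $D$ is pointed.
\end{theorem}

Every FS-domain satisfies (1), as witnessed by the kernels
$x\mapsto\delta_{f(x)}$ with $f$ finitely separated. Thus
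Theorem~\ref{thm:main} contains the theorem of Xi, Shen and Zhao and
extends it to unbounded valuations. The next result shows that
condition~(1) holds much more widely. A poset has \emph{width at most $w$}
if its antichains have at most $w$ elements.

\begin{theorem}\label{thm:width}
Let $D$ be a nonempty domain of finite width. Then $\Vsub(D)$ is an
FS-domain if and only if $D$ is coherent.
\end{theorem}

Without a bound on the width, coherence is not sufficient. Let
$\mathbf w=(w_n)_{n\geq1}$ be integers with $w_n\geq2$. The \emph{ladder}
$L_{\mathbf w}$ consists of a level $X_0=\{\bot\}$, disjoint antichains
$X_n$ of size $w_n$, and a greatest element $\top$. Each element of $X_n$
lies below each element of $X_{n+1}$. The case $w_n=2$ is the classical
example of a coherent algebraic domain that is not bifinite; see
\cite{AbramskyJung}.

\begin{theorem}\label{thm:ladder}
Every ladder is a pointed coherent algebraic domain, and no ladder is an
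FS-domain. The powerdomain $\Vsub(L_{\mathbf w})$ is an FS-domain if and
only if $\sum_n1/w_n=\infty$.
\end{theorem}

Our approximants switch off the separating labels that carry very little
or very much mass, and pay for each switch with a buffer. Averaging over
dyadic thresholds makes the buffers negligible. Buffers at finitely many
anchors, a logarithmic scale and a final upward rounding are ideas of Xi,
Shen and Zhao \cite[Section~3]{XiShenZhao}. The threshold form given here
applies to kernels and to infinite mass, and needs no transport argument.

Directedness comes from the square-refinement lemma of
\cite{ChenKouLyu,XiShenZhao}. The proof that (5) implies (1) follows
Jung's method of testing a continuous function space against step
functions \cite{Jung}. Rescaling the mass makes room for the test
functions and removes the L-domain alternative of his classification.

Section~\ref{sec:prelim} collects the background.
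Section~\ref{sec:construction} turns a finitely separated kernel into
finitely separated maps on $\Vext(D)$, and Section~\ref{sec:main} proves
Theorem~\ref{thm:main}. Sections~\ref{sec:width} and~\ref{sec:ladder}
prove Theorems~\ref{thm:width} and~\ref{thm:ladder}.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{AbramskyJung,GHK}. By a domain we mean a
continuous dcpo. We write $[X\to Y]$ for the pointwise ordered dcpo of
Scott-continuous maps, $\Up a=\{x:a\ll x\}$, and
$\Up F=\bigcup_{a\in F}\Up a$. The symbol $\one_W$ denotes the indicator
function of $W$, and $D_\bot$ is $D$ with a new least element.

In a domain, the sets $\Up a\setminus\up F$ with $F$ finite form a base of
the Lawson topology. This topology is Hausdorff, and all sets $\up x$ and
$\dn x$ are closed in it. A domain $D$ is \emph{coherent} if $D_\bot$ is
Lawson compact.

\begin{definition}
A map $q\in[X\to X]$ is \emph{finitely separated} if there is a finite set
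$M\subseteq X$, called a separator, such that each $x\in X$ has some
$m\in M$ with $q(x)\leq m\leq x$. An \emph{FS-domain} is a dcpo whose
identity is a directed supremum of finitely separated maps.
\end{definition}

A finitely separated map satisfies $q(x)\ll x$, and FS-domains are domains
\cite[Lemma~II-2.16]{GHK}. If $X$ is a pointed FS-domain, so is $[X\to X]$
\cite[Theorem~4.2.11]{AbramskyJung}. A Scott-continuous retract of a
domain is a domain.

A continuous valuation is a strict, monotone, modular map from the
Scott-open sets to $[0,\infty]$ that preserves directed unions. The order
and directed suprema of valuations are taken on each open set. A
\emph{simple} valuation is a finite sum $\sum_xp_x\delta_x$ of Dirac
valuations with $0\leq p_x<\infty$. If $D$ is a domain, then $\Vext(D)$ is
a domain and the simple valuations form a basis
\cite[Section~IV-9]{GHK}; see also \cite{Jones}.

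For a Scott-continuous $g:D\to\Vext(D)$, put
\[
 (g^\dagger\mu)(U)=\int g(x)(U)\,d\mu(x).
\]
We use the standard properties of this integral \cite{GHK,Jones}. The
valuation $g^\dagger\mu$ is linear and Scott continuous in each of $g$ and
$\mu$, and $g^\dagger\delta_x=g(x)$. If $g=\one_W\nu$ with $W$ Scott open,
then $g^\dagger\mu=\mu(W)\nu$. We write $\eta$ for the kernel
$x\mapsto\delta_x$.

The \emph{support} $\supp\nu$ is the complement of the largest Scott-open
set on which $\nu$ vanishes. It meets every Scott-open $U$ with
$\nu(U)>0$. Evaluation on the complement of $\dn y$ shows that
\begin{equation}\label{eq:support}
 \nu\leq\delta_y\quad\Longrightarrow\quad\supp\nu\subseteq\dn y.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $D$ be a domain.
\begin{enumerate}
\item[\textup{(a)}] For a finitely separated kernel, the element $m$ in
\eqref{eq:kernel} can be chosen with $m\ll x$.
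\item[\textup{(b)}] In the definition of a stochastically FS domain, it
suffices to find monotone maps satisfying \eqref{eq:kernel}.
\item[\textup{(c)}] $D$ is stochastically FS if and only if $D_\bot$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $k(x)\neq0$, the points $y\ll x$ with $k(y)\neq0$ form a directed
set with supremum $x$. Since $M$ is finite, one $m\in M$ serves in
\eqref{eq:kernel} for a cofinal set of these points. Then $m\ll x$, and
$k(x)\leq\delta_m$ by Scott continuity.

(b) Interpolate $a_j\ll b_j\ll x_j$, and take a monotone $k$ satisfying
\eqref{eq:kernel} with $s\delta_{a_j}\leq k(b_j)$. The map
$k'(x)=\sup_{y\ll x}k(y)$ is Scott continuous. It inherits
\eqref{eq:kernel} because $k'\leq k$, and $k'(x_j)\geq k(b_j)$.

(c) The Scott-open sets of $D_\bot$ are those of $D$ together with
$D_\bot$. Given a kernel $k$ on $D$, define a kernel on $D_\bot$ by
$\bot\mapsto\delta_\bot$ and $x\mapsto k(x)+(1-k(x)(D))\delta_\bot$. If
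$M$ separates $k$, then $M\cup\{\bot\}$ separates the new kernel, which
dominates both $k$ and the constant $\delta_\bot$. Conversely, given a
kernel on $D_\bot$ with separator $M$, restrict it to the points and open
sets of $D$. The restriction is separated by $M\cap D$. Both operations
preserve the required inequalities.
\end{proof}

The following is \cite[Lemma~2.3]{XiShenZhao}, which is based on
\cite[Lemma~4.4]{ChenKouLyu}. We recall its short proof.

\begin{lemma}[Square refinement]\label{lem:square}
Let $X$ be a domain. If for every finite list $u_j\ll x_j$ there is a
finitely separated $h\in[X\to X]$ with $u_j\leq h(x_j)$ for all $j$, then
$X$ is an FS-domain.
\end{lemma}
\begin{proof}
By interpolation, finitely many relations $u\ll x$ admit a common finitely
separated $h$ with $u\leq h^2(x)$. So the squares of finitely separated
maps have supremum $\id_X$, and they are finitely separated because
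$h^2\leq h$. Given two such maps $p$ and $q$, apply the same remark to the
relations $p(m)\ll m$ and $q(m)\ll m$, where $m$ runs through their
separators. If $p(x)\leq m\leq x$, then
$p^2(x)\leq p(m)\leq h^2(m)\leq h^2(x)$. The same holds for $q$, so the
squares are directed.
\end{proof}

\section{Construction of finitely separated approximants}
\label{sec:construction}

In this section $D$ is a nonempty domain and $k$ is a finitely separated
kernel. Fix a nonempty separator $M$ and put $n=|M|$. Whenever
$k(x)\neq0$, use Lemma~\ref{lem:kernel}(a) to choose $m(x)\in M$ with
$k(x)\leq\delta_{m(x)}$ and $m(x)\ll x$. For $\Lambda\subseteq M$, put
\[
 H_\Lambda=\sum_{m\in\Lambda}\delta_m,\qquad
 W_\Lambda=\Up(M\setminus\Lambda).
\]
As $\Lambda$ grows, $H_\Lambda$ increases and the Scott-open set
$W_\Lambda$ shrinks. If $x\notin W_\Lambda$ and $k(x)\neq0$, then
$m(x)\in\Lambda$. Hence
\begin{equation}\label{eq:anchor}
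 k(x)\leq H_\Lambda\qquad(x\notin W_\Lambda).
\end{equation}
For $\Omega\subseteq\Lambda\subseteq M$ we have
$W_\Lambda\subseteq W_\Omega$, and we define
\[
 k_{\Lambda,\Omega}(x)=
 \begin{cases}
  H_\Lambda,&x\in W_\Lambda,\\
  k(x),&x\in W_\Omega\setminus W_\Lambda,\\
  0,&x\notin W_\Omega.
 \end{cases}
\]

\begin{lemma}\label{lem:switch}
Each map $k_{\Lambda,\Omega}:D\to\Vext(D)$ is Scott continuous. If
$\Omega'\subseteq\Lambda'\subseteq M$, $\Lambda\subseteq\Lambda'$ and
$\Omega\subseteq\Omega'$, then
\begin{equation}\label{eq:switch}
 k_{\Lambda,\Omega}\leq k_{\Lambda',\Omega'}
 +|\Lambda'\setminus\Lambda|\,\one_{W_\Lambda}H_{\Lambda'}
 +|\Omega'\setminus\Omega|\,\one_{W_\Omega}H_{\Omega'}.
\end{equation}
\end{lemma}
\begin{proof}
Monotonicity follows from \eqref{eq:anchor}, since $W_\Lambda$ and
$W_\Omega$ are upper sets. They are also Scott open, so a directed set
eventually lies in the same case of the definition as its supremum. This
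gives Scott continuity.

For \eqref{eq:switch}, first let $x\in W_\Lambda$. The left side is
$H_\Lambda$. It equals the first term on the right if $\Lambda=\Lambda'$,
and is below the second term otherwise. Next let
$x\in W_\Omega\setminus W_\Lambda$. The left side is $k(x)$, and
$x\notin W_{\Lambda'}$. If $x\in W_{\Omega'}$, the first term equals
$k(x)$. If not, then $\Omega\neq\Omega'$, and the third term dominates
$k(x)$ by \eqref{eq:anchor}. Outside $W_\Omega$ the left side is zero.
\end{proof}

We now let the input valuation select the two sets. For $\mu\in\Vext(D)$,
$m\in M$ and an integer $j\geq1$, put
\[
 r_m=\mu(\Up m),\qquad
 \Lambda_j=\{m\in M:r_m>2^{-j}\},\qquad
 \Omega_j=\{m\in M:r_m>2^{j}\}.
\]
The dependence on $\mu$ is displayed only when needed. We have
\begin{equation}\label{eq:mass}
 \mu(W_{\Lambda_j})\leq n2^{-j},\qquad
 \mu(W_{\Omega_j})\leq n2^{j},\qquad
 r_m\delta_m\leq\mu.
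\end{equation}
The first two bounds follow from subadditivity. The third holds because a
Scott-open set containing $m$ contains $\Up m$. Define
\begin{equation}\label{eq:Qj}
 Q_j(\mu)=k_{\Lambda_j,\Omega_j}^\dagger\mu
 +n2^{-j}|\Lambda_j|H_{\Lambda_j}
 +n2^{j}|\Omega_j|H_{\Omega_j}.
\end{equation}
The last two terms are the buffers.

\begin{proposition}\label{prop:scott}
Each $Q_j:\Vext(D)\to\Vext(D)$ is Scott continuous.
\end{proposition}
\begin{proof}
Let $\mu\leq\nu$. Write $\Lambda,\Omega$ for the sets selected by $\mu$,
and $\Lambda',\Omega'$ for those selected by $\nu$. Then
$\Lambda\subseteq\Lambda'$ and $\Omega\subseteq\Omega'$. Integrating
\eqref{eq:switch} against $\mu$ and using \eqref{eq:mass} gives
\[
 k_{\Lambda,\Omega}^\dagger\mu\leq k_{\Lambda',\Omega'}^\dagger\nu
 +n2^{-j}|\Lambda'\setminus\Lambda|H_{\Lambda'}
 +n2^{j}|\Omega'\setminus\Omega|H_{\Omega'}.
\]
Add the buffers of $\mu$ to both sides. Since $H_\Lambda\leq H_{\Lambda'}$
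and $|\Lambda|+|\Lambda'\setminus\Lambda|=|\Lambda'|$, and likewise for
$\Omega$, we obtain $Q_j(\mu)\leq Q_j(\nu)$.

The sets $\Lambda_j$ and $\Omega_j$ are defined by finitely many strict
inequalities. Along a directed family they therefore eventually agree with
the sets selected by the supremum. From then on, $Q_j$ coincides with a
fixed Scott-continuous map $k_{\Lambda,\Omega}^\dagger$ plus a constant.
\end{proof}

A single $Q_j$ need not lie below the identity. However, the buffers
placed at a given label form two geometric progressions, so they become
small on average. For an integer $N\geq1$, put
\begin{equation}\label{eq:Q}
 Q_{k,N}=\frac1{N+7n^3}\sum_{j=1}^NQ_j.
\end{equation}

\begin{proposition}\label{prop:separated}
The Scott-continuous map $Q_{k,N}$ is finitely separated.
\end{proposition}
\begin{proof}
\emph{Step 1: a majorant supported on $M$.}
Let $\mu=\sum_xp_x\delta_x$ be simple. Let $\sigma_j$ be the sum of the
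terms $p_x\delta_{m(x)}$ over those
$x\in W_{\Omega_j}\setminus W_{\Lambda_j}$ with $k(x)\neq0$. Then
$\sigma_j\leq\mu$, its atoms lie in $\Lambda_j$, and its mass is at most
$n2^j$. By \eqref{eq:mass} and \eqref{eq:Qj},
\[
 Q_j(\mu)\leq\sigma_j+2n^22^{-j}H_{\Lambda_j}+n^22^jH_{\Omega_j}.
\]
For $j\leq N$ we have $\Omega_j\subseteq\Lambda_j\subseteq\Lambda_N$. The
sum of the right sides over $j\leq N$ can therefore be written as
$\sum_{m\in\Lambda_N}d_m\delta_m$, with $0\leq d_m\leq4n^2N2^N$. The part
of $d_m$ that does not come from the $\sigma_j$ is at most
\[
 2n^2\sum_{j\geq1,\ 2^{-j}<r_m}2^{-j}
 +n^2\sum_{j\geq1,\ 2^{j}<r_m}2^{j}\leq6n^2r_m.
\]

\emph{Step 2: rounding.}
For $m\in\Lambda_N$, round $d_m$ up to the nearest multiple $\widehat d_m$
of $2^{-N}$. The increase is less than $2^{-N}<r_m$. Using
$r_m\delta_m\leq\mu$, we get
\[
 \sum_{j=1}^NQ_j(\mu)\leq\sum_{m\in\Lambda_N}\widehat d_m\delta_m
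 \leq\sum_{j=1}^N\sigma_j+7n^2\sum_{m\in M}r_m\delta_m
 \leq(N+7n^3)\mu.
\]
After division by $N+7n^3$, the second expression becomes a valuation
$\gamma_\mu$ with $Q_{k,N}(\mu)\leq\gamma_\mu\leq\mu$. The numbers
$\widehat d_m$ are multiples of $2^{-N}$ in a fixed bounded interval, so
all $\gamma_\mu$ belong to one finite set $\Gamma$.

\emph{Step 3: arbitrary valuations.}
Any $\mu\in\Vext(D)$ is the directed supremum of simple valuations
$\lambda\leq\mu$. One $\gamma\in\Gamma$ equals $\gamma_\lambda$ for a
cofinal set of them. Scott continuity gives
$Q_{k,N}(\mu)\leq\gamma\leq\mu$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first check that the maps \eqref{eq:Q} approximate the identity.

\begin{proposition}\label{prop:sufficient}
If $D$ is a nonempty stochastically FS domain, then $\Vext(D)$ is an
FS-domain.
\end{proposition}
\begin{proof}
Let $\theta_i\ll\mu_i$ be a finite list in $\Vext(D)$. Choose simple
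valuations $\lambda_i=\sum_lp_{il}\delta_{x_{il}}$ with
$\theta_i\ll\lambda_i\leq\mu_i$. The valuations
$s^2\sum_lp_{il}\delta_{a_{il}}$, for $0<s<1$ and $a_{il}\ll x_{il}$, are
directed with supremum $\lambda_i$. So we may fix one $s$ and points
$a_{il}\ll x_{il}$ such that
\[
 \theta_i\leq s^2\sum_lp_{il}\delta_{a_{il}}\qquad\text{for every }i.
\]
Take a finitely separated kernel with $s\delta_{a_{il}}\leq k(x_{il})$ for
all $i,l$. Then $\theta_i\leq s\,k^\dagger\lambda_i$.

Apply Section~\ref{sec:construction} to $k$. There is $j_0$ such that, for
all $j>j_0$ and all $i$,
\[
 \Omega_j(\lambda_i)=\varnothing,\qquad
 \Lambda_j(\lambda_i)=\{m\in M:\lambda_i(\Up m)>0\}.
\]
For this set $\Lambda=\Lambda_j(\lambda_i)$ we have
$\lambda_i(W_\Lambda)=0$. Applying \eqref{eq:anchor} to $\varnothing$ and
to $M$ gives $k\leq k_{\Lambda,\varnothing}+\one_{W_\Lambda}H_M$. Hence
$k^\dagger\lambda_i\leq Q_j(\lambda_i)$ for $j>j_0$. For all sufficiently
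large $N$ it follows that
\[
 Q_{k,N}(\mu_i)\geq Q_{k,N}(\lambda_i)
 \geq\frac{N-j_0}{N+7n^3}\,k^\dagger\lambda_i
 \geq s\,k^\dagger\lambda_i\geq\theta_i
\]
for every $i$. Proposition~\ref{prop:separated} and Lemma~\ref{lem:square}
finish the proof.
\end{proof}

We turn to the converse. The first lemma is known; see the introduction of
\cite{JiXu} and the reference given there.

\begin{lemma}\label{lem:reflect}
If $\Vsub(D)$ is continuous, then the dcpo $D$ is continuous.
\end{lemma}
\begin{proof}
Let $U$ be a Scott-open neighbourhood of $x$. Choose $\nu\ll\delta_x$ with
$\nu(U)>0$, and then $z\in U\cap\supp\nu$. The set
$\{y:\nu\ll\delta_y\}$ is Scott open and contains $x$. By
\eqref{eq:support} it is contained in $\up z$. Thus every Scott-open
neighbourhood of $x$ contains a point $z$ with $x$ in the Scott interior of
$\up z$. Such points are way below $x$, and the property just proved makes
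them a directed set with supremum $x$.
\end{proof}

Suppose now that $D$ is nonempty and $[D\to\Vsub(D)]$ is continuous.
Constant maps exhibit $\Vsub(D)$ as a retract of this function space, so
$D$ is a domain by Lemma~\ref{lem:reflect}. Put
\[
 \mathcal K=\{g\in[D\to\Vext(D)]:g(x)(D)\leq3\text{ for all }x\}.
\]
Multiplication by $3$ is an order isomorphism from $[D\to\Vsub(D)]$ onto
$\mathcal K$. Hence $\mathcal K$ is a domain. In the next two proofs,
way-below relations between maps are taken in $\mathcal K$.

\begin{lemma}\label{lem:coherent}
If $D$ is nonempty and $[D\to\Vsub(D)]$ is continuous, then $D$ is
coherent.
\end{lemma}
\begin{proof}
\emph{Step 1: a covering property.}
Let $a\ll a'$ and $b\ll b'$ in $D$, and put $U=\Up a$ and $V=\Up b$. We
claim that every Scott-open cover of $U\cap V$ has a finite subfamily
covering $\up a'\cap\up b'$. If no two incomparable elements of $D$ have an
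upper bound, then $\up a'\cap\up b'$ is empty or principal, and the claim
is clear.

Otherwise fix incomparable $p,q$ with an upper bound $c$. Let
$f\in\mathcal K$ take the value $\delta_c$ on $U\cap V$, the value
$\delta_p$ on $U\setminus V$, the value $\delta_q$ on $V\setminus U$, and
$0$ elsewhere. Put $P=D\setminus\dn q$ and $P'=D\setminus\dn p$. Since
$f(a')(P)=f(b')(P')=1$, there is $h\ll f$ with
\[
 h(a')(P)>\tfrac12,\qquad h(b')(P')>\tfrac12.
\]
As $O$ runs through the finite unions of members of the cover, the maps
\[
 g_O=\one_U\delta_p+\one_V\delta_q+\one_O\delta_c
\]
form a directed family in $\mathcal K$ whose supremum is above $f$. So
$h\leq g_O$ for some $O$. Let $y\geq a',b'$. The mass of $h(y)\leq f(y)$
is at most one, so modularity gives $h(y)(P\cap P')>0$. Neither $p$ nor $q$
belongs to $P\cap P'$. Therefore $y\in O$, which proves the claim.

\emph{Step 2: convergence of ultrafilters.}
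Let $\mathcal U$ be an ultrafilter on $D_\bot$, and put
\[
 I=\{a\in D:\up a'\in\mathcal U\text{ for some }a'\text{ with }a\ll a'\}.
\]
Let $a,b\in I$, with witnesses $a',b'$. The set $\Up a\cap\Up b$ is
covered by the sets $\Up c'$ for which $c\ll c'$ for some
$c\in\Up a\cap\Up b$. By Step~1, finitely many of them cover
$\up a'\cap\up b'\in\mathcal U$. Thus one such $c$ lies in $I$, and it is
above $a$ and $b$. So $I\cup\{\bot\}$ is directed; let $x$ be its supremum.

If $a\ll x$, then $a$ is below a member of $I\cup\{\bot\}$, and hence
$\Up a\in\mathcal U$. If $z\in D$ and $\up z\in\mathcal U$, then every
$a\ll z$ in $D$ belongs to $I$, and hence $z\leq x$. Consequently
$\mathcal U$ contains every basic Lawson neighbourhood of $x$. This proves
that $D_\bot$ is Lawson compact.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $D$ is nonempty and $[D\to\Vsub(D)]$ is continuous, then $D$ is
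stochastically FS.
\end{proposition}
\begin{proof}
Let $k\ll\eta$ in $\mathcal K$. Since $k\leq\eta$, the map $k$ is a kernel.
We show that it is finitely separated. In this proof $\delta_\bot$ stands
for the zero valuation on $D$.

Fix $x\in D_\bot$. For $a\ll x$ in $D_\bot$ and finite
$F\subseteq D\setminus\dn x$, define $g_{a,F}\in\mathcal K$ by
\[
 g_{a,F}(y)=\delta_a+\one_{\Up F}(y)\,\delta_y.
\]
These maps are directed. Their supremum at $y$ is $\delta_x$ if $y\leq x$,
and $\delta_x+\delta_y$ otherwise. It is therefore above $\eta$, so
$k\leq g_{a,F}$ for some $a$ and $F$. The set $\Up a\setminus\up F$ is a
Lawson neighbourhood of $x$ in $D_\bot$, and each of its points $y\in D$
satisfies
\[
 k(y)\leq\delta_a,\qquad a\leq y.
\]
By Lemma~\ref{lem:coherent}, finitely many such neighbourhoods cover
$D_\bot$. The corresponding points $a\neq\bot$ form a separator for $k$.

Finally, let $s\in(0,1)$ and a finite list $a_j\ll x_j$ be given. The maps
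$k\ll\eta$ are directed with supremum $\eta$, so one of them has
$k(x_j)(\Up a_j)>s$ for all $j$. This implies $s\delta_{a_j}\leq k(x_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:sufficient} gives (1)$\Rightarrow$(2). The set
$\Vsub(D)$ is Scott closed in $\Vext(D)$. Finitely separated maps lie below
the identity, so they restrict to finitely separated maps on this subset.
This gives (2)$\Rightarrow$(3). Since $\Vsub(D)$ is pointed, (3) implies
that $[\Vsub(D)\to\Vsub(D)]$ is FS, which gives (4). The maps
$k\mapsto k^\dagger$ and $h\mapsto h\circ\eta$ make $[D\to\Vsub(D)]$ a
retract of that function space, so (4)$\Rightarrow$(5).
Proposition~\ref{prop:necessary} gives (5)$\Rightarrow$(1), and
Lemma~\ref{lem:coherent} gives coherence.

Suppose that $\Vone(D)$ is FS. We show that $D$ is pointed. The minimal
elements of a separator form a finite antichain $\Gamma$, and every
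probability valuation lies above a member of $\Gamma$. Let
$\gamma,\gamma'\in\Gamma$. Some $\gamma''\in\Gamma$ lies below
$(1-t)\gamma+t\gamma'$ for arbitrarily small $t>0$. Letting $t\to0$ gives
$\gamma''\leq\gamma$, so $\gamma''=\gamma$. Now
$\gamma\leq(1-t)\gamma+t\gamma'$ gives $\gamma\leq\gamma'$, so
$\gamma=\gamma'$. Thus $\gamma\leq\delta_x$ for all $x$. By
\eqref{eq:support}, any point of the nonempty set $\supp\gamma$ is a least
element of $D$.

It remains to treat a pointed $D$, which we write as $D'_\bot$. The case
$D'=\varnothing$ is trivial. Otherwise, restriction to the open sets of
$D'$ is an order isomorphism $\Vone(D)\cong\Vsub(D')$. By the equivalence
already proved, this dcpo is FS exactly when $D'$ is a stochastically FS
domain. Since $D'$ is continuous exactly when $D$ is,
Lemma~\ref{lem:kernel}(c) shows that this is condition~(1) for $D$.
\end{proof}

\section{Domains of finite width}\label{sec:width}

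We build the kernels for Theorem~\ref{thm:width} piece by piece. Throughout
this section, $D$ is a pointed Lawson-compact domain and $E=\Vsub(D)$.
Topological terms refer to the Lawson topology.

A \emph{test} $\tau$ consists of a number $s\in(0,1)$ and a finite set of
pairs $(a,b)$ with $a\ll b$. A \emph{refinement} of $\tau$ is obtained by
increasing $s$ and adding pairs. Let $A\subseteq D$. A map $k:A\to E$ is
\begin{itemize}
\item \emph{above} $\tau$ if $s\delta_a\leq k(y)$ whenever $y\in A$,
$(a,b)$ is a pair of $\tau$ and $b\leq y$;
\item \emph{below} $\tau$ if for each $y\in A$ there is a pair $(a,b)$ of
$\tau$ with $b\leq y$ and $k(y)\leq s\delta_a$.
\end{itemize}
A map below $\tau$ is below all its refinements, and a map above a
refinement of $\tau$ is above $\tau$. For maps on possibly different
subsets,
\begin{equation}\label{eq:glue}
 k\text{ below }\tau,\quad k'\text{ above }\tau,\quad x\leq y
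 \quad\Longrightarrow\quad k(x)\leq k'(y).
\end{equation}

Call $A$ \emph{good} if, for every test $\tau$, there is a monotone map
$A\to E$ that is above $\tau$ and below some refinement of $\tau$. Subsets
of good sets are good. If $D$ itself is good, it is stochastically FS by
Lemma~\ref{lem:kernel}(b). A finite list of disjoint sets is
\emph{ordered} if no point of a later set lies below a point of an earlier
one.

\begin{lemma}[Locality]\label{lem:local}
A closed set $A$ is good if each of its points has a neighbourhood whose
intersection with $A$ is good.
\end{lemma}
\begin{proof}
Cover $A$ by finitely many basic open sets $\Up a_i\setminus\up F_i$ whose
intersections with $A$ are good. Classify the points of $A$ according to
which of the upper sets $\Up a_i$ and $\up F_i$ contain them. Each class
lies in one member of the cover, so it is good. Listing the classes by the
number of these upper sets that contain them gives an ordered partition
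$A_1,\ldots,A_r$.

Given $\tau_0$, choose successively monotone maps $k_j:A_j\to E$, with
$k_j$ above $\tau_{j-1}$ and below a refinement $\tau_j$ of $\tau_{j-1}$.
Their union is monotone by \eqref{eq:glue}. It is above $\tau_0$ and below
$\tau_r$.
\end{proof}

The width is used in the next lemma. A small loss of mass far from the top
point is multiplied by $1+1/w$ at each stage, until the map no longer
needs to follow its argument.

\begin{lemma}[Amplification]\label{lem:top}
Let $C$ be a closed set of width at most $w$ with a greatest element $e$.
If every closed subset of $D$ contained in $C\setminus\{e\}$ is good, then
$C$ is good.
\end{lemma}
\begin{proof}
Pairs $(a,b)$ with $b\not\leq e$ play no role on $C$, and we omit them from
all tests in this proof. Let $\tau$ be a test with number $s$. Put
$\theta=w/(w+1)$, and choose $s_0\in(s,1)$ and $R\geq1$ with
$(1-\theta^R)s_0\geq s$. Let $\tau_0$ have the number $s_0$ and the pairs
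of $\tau$.

\emph{Step 1: increasingly precise maps away from $e$.}
Suppose that $\tau_j$ has been defined, with number $s_j$. Choose
$a_j\ll u_j\ll e$ such that $a_j$ is above the first entry of every pair of
$\tau_j$. Put
\[
 v_j=s_j\delta_{a_j},\qquad K_{j+1}=C\setminus\Up u_j.
\]
The set $K_{j+1}$ is closed, is a lower subset of $C$, and misses $e$. So
there is a monotone $k_{j+1}:K_{j+1}\to E$ that is above the test obtained
by adding $(a_j,u_j)$ to $\tau_j$, and below a refinement $\tau_{j+1}$ of
this enlarged test. The resulting sequence $(v_j)$ is increasing.

For $y\in C$, let $\ell(y)$ be the least $j\geq1$ with $y\in K_j$, or
$\infty$ if there is none. The function $\ell$ is monotone. When $\ell(y)$
is finite, put $\kappa(y)=k_{\ell(y)}(y)$. Then $\kappa$ is above $\tau_0$,
and it is monotone by \eqref{eq:glue}. Moreover,
\begin{equation}\label{eq:bands}
 \kappa(x)\leq v_j\quad\text{if }\ell(x)\leq j,\qquad
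 v_j\leq\kappa(y)\quad\text{if }j+2\leq\ell(y)<\infty.
\end{equation}
The first inequality holds because $k_{\ell(x)}$ is below $\tau_j$. For the
second, $y\notin K_{j+1}$ gives $u_j\leq y$, and $k_{\ell(y)}$ is above
$\tau_{j+1}$.

\emph{Step 2: averaging over chains.}
By Dilworth's theorem \cite{Dilworth}, $C$ is a union of chains
$C_1,\ldots,C_w$. For $0\leq r<R$, say that $y$ has \emph{stage} $r$ if
$\ell(y)\in\{2r+1,2r+2\}$. All remaining points have stage $R$. At stage
$0$, put $T(y)=0$. At stage $r\geq1$, put
\[
 T(y)=\frac1{w+1}\Bigl(v_{2r-1}+\sum_{i=1}^w
 \sup\bigl(\{v_{2r-2}\}\cup
 \{\kappa(x):x\in C_i,\ \ell(x)=2r,\ x\leq y\}\bigr)\Bigr).
\]
Each supremum is taken over a chain, by \eqref{eq:bands}. The map $T$ is
monotone on each stage. For $y$ of stage $r\geq1$, \eqref{eq:bands} also
gives
\begin{gather}
 v_{2r-2}\leq T(y)\leq v_{2r},\qquad
 T(y)\leq\kappa(y)\ \text{ if }\ell(y)<\infty,\label{eq:Tbounds}\\
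 T(y)\geq(1-\theta)\kappa(x)+\theta v_{2r-2}
 \qquad\text{if }x\leq y\text{ and }\ell(x)\leq2r.\label{eq:Tgain}
\end{gather}
To see \eqref{eq:Tgain}, note that all $w+1$ summands are above $v_{2r-2}$
and one of them is above $\kappa(x)$. That summand is $v_{2r-1}$ if
$\ell(x)<2r$, and it belongs to a chain containing $x$ if $\ell(x)=2r$.

\emph{Step 3: the monotone map.}
Put $c_r=\theta^{R-r}$. For $y$ of stage $r$, define
\[
 k(y)=(1-c_r)\kappa(y)+c_rT(y)\in E,
\]
where the first term is omitted for $r=R$. This is monotone on each stage.
Let $x\leq y$ have stages $q<r$. Then $\ell(x)\leq2q+2\leq2r$. By
\eqref{eq:Tgain} and $\theta c_r=c_{r-1}$,
\[
 k(y)\geq(1-c_{r-1})\kappa(x)+c_{r-1}v_{2r-2}
 \geq(1-c_q)\kappa(x)+c_qv_{2q}\geq k(x).
\]
The middle inequality is an equality if $q=r-1$. If $q<r-1$, it follows
from $c_q\leq c_{r-1}$, $v_{2q}\leq v_{2r-2}$ and $\kappa(x)\leq v_{2r-2}$.
Thus $k$ is monotone.

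\emph{Step 4: the two tests.}
Let $(a,b)$ be a pair of $\tau$ with $b\leq y$. At stage $0$ we have
$k(y)\geq(1-\theta^R)s_0\delta_a\geq s\delta_a$. At later stages,
$T(y)\geq v_0\geq s_0\delta_a$, and $\kappa(y)\geq s_0\delta_a$ whenever it
is defined. So $k$ is above $\tau$.

If $\ell(y)\leq2R+1$, then $k(y)\leq\kappa(y)$ by \eqref{eq:Tbounds}, and
$k_{\ell(y)}$ is below $\tau_{2R+1}$. Otherwise $u_{2R}\leq y$ and
$k(y)\leq v_{2R}$, and $(a_{2R},u_{2R})$ is a pair of $\tau_{2R+1}$. Hence
$k$ is below $\tau_{2R+1}$.
\end{proof}

\begin{proposition}\label{prop:width}
Every closed set $A\subseteq D$ of finite width is good.
\end{proposition}
\begin{proof}
We use induction on a bound $w$ for the width. For $w=0$ the set is empty.
Let $w\geq1$. We may add $\bot$ to $A$. The set
\[
 Z=A\cap\bigcap_{y\in A}(\up y\cup\dn y)
\]
is a closed chain containing $\bot$.

A point $x\in A\setminus Z$ is incomparable with some $y\in A$. By
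regularity, $x$ has a closed neighbourhood disjoint from $\up y\cup\dn y$.
Its intersection with $A$ has width at most $w-1$, so it is good.
Lemma~\ref{lem:local} now shows that every closed set contained in
$A\setminus Z$ is good.

Fix a test $\tau$, and let $B$ be the set of second entries of its pairs.
If $b\in B$ and $Z\cap\up b$ is nonempty, this compact chain has a least
element $e_b$. List $\bot$ and the points $e_b$ as
$\bot=e_0<e_1<\cdots<e_r$. Put
\begin{align*}
 A_i&=\{y\in A:e_i\leq y,\text{ and }y<e_{i+1}\text{ if }i<r\},\\
 G_i&=A_i\cap\up(B\setminus\dn e_i),\qquad P_i=A_i\setminus G_i.
\end{align*}
Each $e_i$ is comparable with every point of $A$. Hence
$P_0,G_0,\ldots,P_r,G_r$ is an ordered partition of $A$.

Each $G_i$ is good. Indeed, if $z\in Z$ lies above some $b\in B$ with
$b\not\leq e_i$, then $e_i<e_b\leq z$, so $z\notin A_i$. Thus $G_i$ misses
$Z$. The set $G_r$ is closed, and is therefore good. For $i<r$, the set
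$G_i\cup\{e_{i+1}\}$ is closed with greatest element $e_{i+1}$, and
Lemma~\ref{lem:top} applies to it.

We define $k$ on the pieces in the listed order. Suppose that it is so far
monotone, above $\tau$, and below a refinement $\tau'$ with number $s'$. If
the next piece is $G_i$, use its goodness for $\tau'$ and apply
\eqref{eq:glue}.

If the next piece is $P_i$, choose $a\ll e_i$ above the first entries of
all pairs $(a',b')$ of $\tau'$ with $b'\leq e_i$. Put $k=s'\delta_a$ on
$P_i$. All earlier points lie below $e_i$, so this constant dominates all
earlier values. A member of $B$ below a point of $P_i$ lies below $e_i$, so
the constant is above $\tau$. It is below the test obtained by adding
$(a,e_i)$ to $\tau'$. After the last piece we have the required map on
$A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Coherence is necessary by Theorem~\ref{thm:main}. Conversely, let $D$ be a
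coherent domain of finite width. Then $D_\bot$ is Lawson compact and has
finite width, so it is good by Proposition~\ref{prop:width}. By
Lemma~\ref{lem:kernel}(b) and~(c), $D$ is stochastically FS, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Ladders}\label{sec:ladder}

On a ladder, the best possible amplification between consecutive levels is
the factor $(1-1/w_n)^{-1}$. The powerdomain is FS exactly when the product
of these factors diverges.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Write $L=L_{\mathbf w}$. A directed subset of $L$ either has a greatest
element, or meets infinitely many levels and has supremum $\top$. So $L$ is
algebraic, and its compact elements are the points other than $\top$. Every
Lawson neighbourhood of $\top$ is cofinite, so $L$ is coherent.

If $L$ were FS, some finitely separated $f$ would fix the finitely many
compact elements of $X_1$. Suppose that $f$ fixes $X_n$, and let
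$y\in X_{n+1}$. Then $f(y)\leq y$ is an upper bound of $X_n$, so $f(y)=y$
because $w_n\geq2$. Thus $f$ has infinitely many fixed points. This is
impossible, since every fixed point belongs to the separator.

\emph{The divergent case.}
Assume $\sum_n1/w_n=\infty$. Let $s\in(0,1)$ and a finite list
$a_j\ll x_j$ be given. All $a_j$ have level at most $l$ for some $l\geq1$.
For an integer $R>l$, put
\[
 c_n=\prod_{i=n}^{R-1}\Bigl(1-\frac1{w_i}\Bigr)\qquad(1\leq n\leq R).
\]
These numbers increase to $c_R=1$, and we may choose $R$ so that
$c_l\leq1-s$. Let $\nu_n$ be the uniform probability valuation on $X_n$.
Define $k(\bot)=\delta_\bot$,
\[
 k(y)=(1-c_n)\delta_y+c_n\nu_{n-1}\qquad(y\in X_n,\ 1\leq n\leq R),
\]
and $k(y)=\nu_{R-1}$ at all higher points.

Let $x\in X_n$ and $y\in X_{n+1}$ with $1\leq n<R$. The valuation $k(y)$
puts total mass $1-c_{n+1}+c_{n+1}/w_n=1-c_n$ on $x$ and $y$. Its remaining
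mass $c_n$ lies on $X_n$, and hence above every point of $X_{n-1}$.
Therefore $k(x)\leq k(y)$. Also $\delta_\bot$ is below every probability
valuation. So $k$ is monotone, and it is constant from level $R$ upward.
It is thus a kernel, and $X_0\cup\cdots\cup X_R$ separates it. Finally,
$k(x_j)\geq k(a_j)\geq s\delta_{a_j}$. Hence $L$ is stochastically FS.

\emph{The convergent case.}
Assume $\sum_n1/w_n<\infty$, so that $\pi=\prod_{n\geq1}(1-1/w_n)>0$.
Suppose that $L$ is stochastically FS. Choose a finitely separated kernel
with $k(x)\geq(1-\pi/2)\delta_x$ for all $x\in X_1$. Put
\[
 \varepsilon(y)=1-k(y)(\up y)\quad(y\neq\top),\qquad
 \varepsilon_n=\max_{y\in X_n}\varepsilon(y).
\]
Then $\varepsilon_1\leq\pi/2$.

Fix $n\geq1$ and $y\in X_{n+1}$, and write $\nu=k(y)$ and
$Y=\up X_{n+1}$. Since $\nu\leq\delta_y$, it vanishes on
$L\setminus\dn y$. Hence $\nu(Y)=\nu(\up y)=1-\varepsilon(y)$. For
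$x\in X_n$, monotonicity gives $\nu(\up x)\geq1-\varepsilon_n$. Any two of
the Scott-open sets $\up x$, $x\in X_n$, intersect in $Y$. Modularity
therefore yields
\[
 w_n\bigl(\varepsilon(y)-\varepsilon_n\bigr)
 \leq\sum_{x\in X_n}\bigl(\nu(\up x)-\nu(Y)\bigr)
 =\nu(\up X_n)-\nu(Y)\leq\varepsilon(y).
\]
Thus $(1-1/w_n)\varepsilon_{n+1}\leq\varepsilon_n$, and so
$\varepsilon_n\leq\varepsilon_1/\pi\leq1/2$ for every $n\geq1$.

In particular, $k(y)(\up y)>0$ for every $y\in X_n$ and every $n\geq1$. The
conditions $k(y)\leq\delta_m$ and $m\leq y$ then force $m=y$, which
contradicts finiteness of the separator. Hence $L$ is not stochastically
FS. In both cases, Theorem~\ref{thm:main} gives the assertion about
$\Vsub(L)$.
\end{proof}

\end{document}
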